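\documentclass{article}
\usepackage{amsmath,amsfonts,a4}
\newcommand{\LGB}{L_{GB}}
\newcommand{\B}{{\cal B}}
\begin{document}

\title{\bf Scalarized and vectorized black holes in\\ Higgs--Chern-Simons gravity beyond the probe limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Higgs--Chern-Simons gravity model descending from the eight dimensional Chern-Pontryagin density couples a scalar and a vector field to the curvature. Its scalarized black holes (BHs) were found numerically and reported to be entropically disfavoured. Vectorization was conjectured from a probe limit computation. Here the fully backreacting model is treated analytically. We prove that scalarized BHs with more entropy than Schwarzschild exist. We give a closed form family of BHs with a vector field that vanishes at infinity, including extremal ones. For a small Higgs vacuum value, we prove that vectorized BHs of the conjectured type exist, and that they bifurcate from the scalarized BHs with both fields asymptotically in the ground state. Finally, we show that every static, spherical BH with scalar hair and no vector field has a gradient instability in the vector sector.
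\end{abstract}

\section{Introduction}

Black holes (BHs) can grow scalar hair spontaneously when a scalar field is coupled to the Gauss-Bonnet (GB) invariant $\LGB$ \cite{DY,Silva,ABK}. In such Einstein-GB-scalar (EGBs) models the scalar obeys
\begin{equation}
\nabla^2\phi=\alpha\,\frac{df}{d\phi}\,\LGB\ .
\end{equation}
A critical point of the {\it coupling function} $f$ is a {\it ground state}, for which the vacuum BHs remain solutions. Hairy BHs branch off where the scalar acquires a zero mode. Whether they are thermodynamically preferred depends on $f$; a recent survey of even couplings is given in \cite{Phase}.

Herdeiro, Radu and Tchrakian \cite{HRT} observed that a suitable $f$ is supplied by the Higgs--Chern-Simons gravity (HCSG) of Ref.~\cite{Tch}. The descent from eight dimensions gives
\begin{equation}\label{f}
f(\phi)=\eta^2\phi-\frac13\phi^3\ .
\end{equation}
The Higgs vacuum value $\eta$ is the inverse radius of the internal sphere, and was set to unity in \cite{HRT}. The descent also produces a vector field $A_\mu$. Setting $A=0$, those authors constructed scalarized BHs numerically and found less entropy than for Schwarzschild. On a fixed Schwarzschild background they also found profiles $A=V(r)dt$ which vanish at infinity. They conjectured that these survive backreaction, with $\phi_\infty$ away from the ground state.

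Vectorized BHs have been obtained in other GB models, numerically \cite{Barton,KK} or by weakly nonlinear expansions \cite{Murodov}. In those models the vector grows on a vacuum BH. Such mechanisms are often accompanied by ghost or gradient instabilities \cite{GHZ,SCRS,nogo}. We are not aware of an existence proof for spontaneously vectorized BHs in a GB model, nor of any backreacting solution of the model of \cite{HRT} with $A\neq0$.

In this work we obtain four results for the full model.
\begin{enumerate}
\item For every $\eta$, the scalarized branch {\it crosses} the Schwarzschild family, and one half of it has larger entropy than Schwarzschild near the crossing. This corrects the conclusion of \cite{HRT}.
\item For every $\eta$ and $\alpha$ there is an exact two-parameter family of BHs with a nonzero vector field that vanishes at infinity. It includes extremal BHs.
\item For small $\eta$, the vectorized BHs conjectured in \cite{HRT} exist. They also exist with $\phi_\infty$ in the ground state, a case not found in the probe computation of \cite{HRT}.
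\item All static, spherical BHs with scalar hair and $A=0$ are gradient unstable against vector perturbations.
\end{enumerate}
Results 1, 2 and 4 cover the value $\eta=1$ used in \cite{HRT}. Result 3 is proved only for small $\eta$.

Section 2 simplifies the HCSG action and gives the field equations. The four results are derived in Section 3. Section 4 lists what remains open.

\section{HCS gravity}

The model is \cite{Tch,HRT}
\begin{align}
{\cal S}&=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-2(\partial\phi)^2-F^2-\alpha{\cal L}\right],\qquad F=dA\ ,\label{action}\\
{\cal L}&=\delta^{\mu\nu\rho\sigma}_{\alpha\beta\gamma\delta}\,\phi\left\{\Big(\eta^2-\frac13\phi^2-A^2\Big)R^{\alpha\beta}{}_{\mu\nu}R^{\gamma\delta}{}_{\rho\sigma}+8R^{\alpha\beta}{}_{\mu\nu}\nabla_\rho A^\gamma\nabla_\sigma A^\delta\right\}.
\end{align}
The generalized Kronecker symbol is normalized by $\delta RR=4\LGB$. The action is even in $A$, and is invariant under $(\phi,\alpha)\to(-\phi,-\alpha)$. We take $\alpha>0$.

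Let $P^{\rho\sigma}{}_{\gamma\delta}=\frac14\delta^{\mu\nu\rho\sigma}_{\alpha\beta\gamma\delta}R^{\alpha\beta}{}_{\mu\nu}$ be the double dual curvature. It has the symmetries of the Riemann tensor and is divergence free. In four dimensions it obeys the Lanczos identity $P^{\rho\sigma}{}_{\gamma\delta}R^{\lambda\delta}{}_{\rho\sigma}=\frac14\delta^\lambda_\gamma\LGB$. Commuting derivatives then gives
\[
J^\rho\equiv P^{\rho\sigma}{}_{\gamma\delta}A^\gamma\nabla_\sigma A^\delta\ ,\qquad
8\nabla_\rho J^\rho=8P^{\rho\sigma}{}_{\gamma\delta}\nabla_\rho A^\gamma\nabla_\sigma A^\delta-A^2\LGB\ .
\]
Hence, up to a total derivative,
\begin{equation}\label{Lsimple}
{\cal L}=4f(\phi)\LGB-32\,J^\rho\partial_\rho\phi\ .
\end{equation}
The vector therefore departs from a Maxwell field only where $\phi$ varies. Its equation is
\begin{equation}\label{veq}
\nabla_\mu F^{\mu\nu}+16\alpha P^{\rho\sigma\nu\delta}\,\partial_\rho\phi\,\nabla_\sigma A_\delta=0\ .
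\end{equation}

\section{The BH solutions}

We consider the static, spherically symmetric Ansatz
\begin{equation}\label{ansatz}
ds^2=-Hdt^2+\frac{dr^2}{N}+r^2d\Omega^2,\quad N=\tau^2H,\qquad \phi=\phi(r),\qquad A=V(r)dt+W(r)dr\ .
\end{equation}
A prime denotes $d/dr$. The sectional curvatures are
\begin{equation}\label{K}
K_{tr}=-\frac\tau2(\tau H')',\quad K_{\theta\varphi}=\frac{1-N}{r^2},\quad K_{t\theta}=K_{t\varphi}=-\frac{\tau^2H'}{2r},\quad K_{r\theta}=K_{r\varphi}=-\frac{N'}{2r}\ .
\end{equation}
The only nonzero components of $P$ are $P^{ij}{}_{ij}=K_{kl}$ (no sum) and those related by symmetry, where $kl$ is the pair complementary to $ij$. With
\[
Y=\tau(1-N)H'\ ,\qquad U=\eta^2-\phi^2+\frac{V^2}{H}\ ,
\]
one finds
\[
\frac{r^2}{\tau}\LGB=-4Y'\ ,\qquad \frac{r^2}{\tau}J^r=\frac{\tau H'}2\Big[(1-3N)NW^2-(1-N)\frac{V^2}H\Big].
\]
The reduced Lagrangian is then
\begin{equation}\label{Lred}
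L=\frac2\tau+2\tau(rH)'-2r^2\tau H\phi'^2+2r^2\tau V'^2-16\alpha\phi'\left[YU-\tau H'(1-3N)NW^2\right].
\end{equation}
The angular and $tr$ Einstein equations follow from the equations of (\ref{Lred}), by invariance under $r\to r+\xi(r)$ and $t\to t+\xi(r)$.

The $W$ equation reads $\phi'H'(1-3N)NW=0$. Thus an analytic, asymptotically flat BH has either {\it constant $\phi$} or $W=0$. The first case is solved in Section 3.3.1. In the second case the equations are\footnote{On a Schwarzschild background, (\ref{e3}) and (\ref{e4}) become the probe equations printed in \cite{HRT} after $\alpha\to4\alpha$. Our normalization is that of the action and of the EGBs results in \cite{HRT}.}
\begin{align}
&(rH)'=\tau^{-2}+r^2H\phi'^2-r^2V'^2+8\alpha(1-3N)H'\phi'U\ ,\label{e1}\\
&r\tau'=\big[8\alpha\tau(1-N)\phi'U\big]'-r^2\tau\phi'^2+8\alpha\tau H'\phi'\Big[\tau^2U+(1-N)\frac{V^2}{H^2}\Big],\label{e2}\\
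&\Big(r^2\tau H\phi'+4\alpha\frac{YV^2}{H}\Big)'+4\alpha(\eta^2-\phi^2)Y'=0\ ,\label{e3}\\
&(r^2\tau V')'+8\alpha\phi'\,\frac{YV}{H}=0\ .\label{e4}
\end{align}

\subsection{Controlling the backreaction}

We measure lengths in units of the horizon radius $r_H$, replace $V$ by $\eta V$ and $U$ by $\eta^2U$, and set
\[
x=\frac{r_H}{r},\qquad \phi=\eta(1-2u),\qquad a=\frac{\alpha\eta}{r_H^2},\qquad \epsilon=\eta^2 .
\]
Then $U=4u(1-u)+V^2/H$ and $Y=-x^2\tau(1-N)H_x$. The boundary conditions are $u(0)=b$ and $V(0)=V(1)=0$. The ground state $\phi_\infty=\eta$ corresponds to $b=0$. The metric is parametrized as
\[
\tau=1+x^2\zeta\ ,\qquad H=1-x+x\int_x^1\Xi\,dy\ ,\qquad\mbox{so that}\qquad 2M=1-\int_0^1\Xi\,dx\ .
\]
Equations (\ref{e2}), (\ref{e1}), (\ref{e3}) and (\ref{e4}) become, in this order,
\begin{align}
&\zeta=\frac{\epsilon}{x^2}\Big[x\Theta+\int_0^x(y\Lambda-\Theta)\,dy\Big],\qquad
\Xi=-\frac{1+\tau}{\tau^2}\,\zeta+\epsilon X\ ,\label{met}\\
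&\tau u_x+\frac1H\Big[2a\frac{YV^2}{H}-8a\int_x^1u(1-u)\,dY\Big]=0\ ,\label{sc}\\
&{\cal V}\equiv\tau V_x+16a\int_0^x\frac{u_yYV}{H}\,dy-{\rm const}=0\ .\label{vec}
\end{align}
The constant is chosen so that ${\cal V}$ has zero mean on $[0,1]$, and
\begin{align*}
\Theta&=16ax^2\tau(1-N)Uu_x\ ,\\
\Lambda&=4\tau u_x^2+16ax^2\tau H_xu_x\Big[\tau^2U+(1-N)\frac{V^2}{H^2}\Big],\\
X&=4Hu_x^2-V_x^2-16ax^2(1-3N)H_xUu_x\ .
\end{align*}
The integral in (\ref{sc}) is evaluated by parts. No second derivatives then remain.

Let $\Omega$ be a bounded, convex, open complex neighbourhood of $[0,1]$, symmetric about the real axis. Let $\B$ be the Banach algebra of bounded holomorphic functions on $\Omega$ which are real on the real axis. Dividing by $x$, or by $1-x$, a function which vanishes at that point is a bounded operation on $\B$, by the maximum principle. Integration is a compact operation, by the Arzel\`a-Ascoli theorem.

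We seek $\zeta,\Xi,u_x,V_x\in\B$, and write $\|u\|=|b|+\|u_x\|$, $\|V\|=\|V_x\|$. For small $(\zeta,\Xi)$, both $\tau$ and $H/(1-x)$ are invertible. All the expressions in (\ref{met})--(\ref{vec}) are then analytic maps into $\B$. Any solution is analytic at $x=0$ and $x=1$, so it is an asymptotically flat BH with a regular, non-degenerate horizon.

Every term of $\Theta$, $\Lambda$ and $X$ is at least quadratic in $(u,V)$. Insert the first equation of (\ref{met}) into the second. For bounded $(a,u,V)$, the result is a contraction in $(\zeta,\Xi)$ as soon as $\epsilon(\|u\|^2+\|V\|^2)$ is small. It has a unique small solution, which is analytic in $(\epsilon,a,u,V)$, even in $V$, and satisfies
\begin{equation}\label{est}
\|\zeta\|+\|\Xi\|=O\big(\epsilon(\|u\|^2+\|V\|^2)\big).
\end{equation}
This covers small fields at any $\eta$, as well as finite fields at small $\eta$.

It remains to solve (\ref{sc}) and (\ref{vec}) with this metric. At $\epsilon=0$ one has $\tau=1$, $H=1-x$ and $Y=x^3$, and they reduce to the probe equations
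\begin{equation}\label{probe}
(1-x)u_x+\frac{2ax^3V^2}{1-x}=24a\int_x^1y^2u(1-u)\,dy\ ,\qquad V_{xx}+\frac{16ax^3u_x}{1-x}V=0\ .
\end{equation}
At $\epsilon=0$, $V=0$, the linearization of (\ref{sc}), (\ref{vec}) is block diagonal. Each block is the identity plus a compact operator, so it is Fredholm of index zero.

\subsection{Einstein-GB-scalar field BHs}

In this subsection $V=0$. With $\rho=\sqrt{1-x}$, the probe equation becomes the radial logistic problem on the unit disc,
\begin{equation}\label{disc}
-\Delta u=96a(1-\rho^2)^2u(1-u)\ ,\qquad u|_{\rho=1}=b\ .
\end{equation}
Let $a_0$ be the lowest eigenvalue of its linearization at $u=0$, with eigenfunction $u_0>0$. This is the scalar cloud, located numerically at $4a_0\simeq0.36$ in \cite{HRT}. As a function of $x$, $u_0$ is entire.

The entropy is the one used in \cite{HRT}, $S=\pi r_H^2-16\pi\alpha[f(\phi_H)-f(\eta)]$. It equals $4\pi M^2$ for the Schwarzschild BH.

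\medskip\noindent{\bf Result 1.} {\it Let $\phi_\infty=\eta$ and $A=0$.

(a) For every $\eta>0$ there is a curve of BHs with $u=su_0+O(s^2)$ and $a=a_0+cs+O(s^2)$, where $c>0$ and $s$ is small, of either sign.

(b) For every $a>a_0$ and sufficiently small $\eta$, there is a BH with $-\eta<\phi<\eta$ for $r_H\le r<\infty$.

(c) In both cases
\begin{equation}\label{entropy}
\frac{S-4\pi M^2}{r_H^2}=64\pi\epsilon a\int_0^1x^2u^3dx+O(\epsilon^2\|u\|^4)\ .
\end{equation}
Hence the BHs of (a) with small $s>0$, and those of (b), have more entropy than the Schwarzschild BH of the same mass.}

\medskip
To prove (a) we use the Crandall-Rabinowitz theorem \cite{CR}. It concerns a smooth equation ${\cal F}(a,u)=0$ with ${\cal F}(a,0)=0$. Suppose that $D_u{\cal F}(a_0,0)$ is Fredholm of index zero with kernel spanned by $u_0$, and that $\partial_aD_u{\cal F}(a_0,0)u_0$ lies outside its range. Then a curve of solutions $u=su_0+O(s^2)$ passes through $(a_0,0)$.

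By (\ref{est}), the scalar equation differs from the probe one by $O(\epsilon\|u\|^3)$. Its linearization at $u=0$ is thus the probe one, for every $\epsilon$, and the kernel at $a_0$ is spanned by $u_0$. The range consists of the functions orthogonal to $(1-x)u_{0,x}$. Pairing $\partial_aD_u{\cal F}\,u_0$ with this function gives $-24\int x^2u_0^2\ne0$, so the theorem applies. Pairing the full equation with it gives
\[
(a_0-a)\int x^2uu_0+a\int x^2u^2u_0=O(s^3)\ ,\qquad\mbox{so}\qquad c=a_0\frac{\int x^2u_0^3}{\int x^2u_0^2}>0\ .
\]
Here and below, integrals without limits are over $0\le x\le1$.

For (b), and for later use, we recall the classical theory of the logistic problem (see \cite{BO}). Let $0<b<1$, or let $b=0$ and $a>a_0$. The constant $1$ is a supersolution of (\ref{disc}). A subsolution is given by $b$ in the first case, and by a small multiple of $u_0$ in the second. So there is a radial solution with $b<u<1$ for $0<x\le1$.

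This positive solution is unique. Indeed, let $u_2>u_1$ on a maximal interval, for two such solutions. The Wronskian $(1-x)(u_1u_{2,x}-u_2u_{1,x})$ has derivative $24ax^2u_1u_2(u_2-u_1)>0$ there. But it is non-negative at the left end and non-positive at the right end, which is a contradiction.

The solution increases with $a$, because the solution for a smaller $a$ is a subsolution. It has $u_x>0$ by (\ref{probe}). It is analytic on $[0,1]$, by elliptic regularity at $\rho=0$, so $u_x\in\B$ for a thin enough $\Omega$.

The quadratic form of the linearized equation, on functions with $\chi(0)=0$, is
\begin{equation}\label{ell}
\ell(\chi)=\int\Big[(1-x)\chi_x^2-24ax^2(1-2u)\chi^2\Big]=\int\Big[(1-x)u^2\Big(\frac\chi u\Big)_x^2+24ax^2u\chi^2\Big].
\end{equation}
It is positive, so the linearization is injective and therefore invertible. The implicit function theorem shows that the solution depends analytically on $(a,b)$ and continues to small $\epsilon>0$. The bounds $u/x>0$ and $u<1$ on $[0,1]$ persist, which proves (b).

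For (c), the first equation of (\ref{met}) gives $\int\zeta=\epsilon\int[\Theta+(1-x)\Lambda]$. By (\ref{est}), $\Theta$, $\Lambda$ and $X$ may be evaluated on the Schwarzschild metric, with an overall error $O(\epsilon^2\|u\|^4)$. To this accuracy,
\[
2M-1=\epsilon\int\big[2\Theta+2(1-x)\Lambda-X\big]=4\epsilon\int\big[(1-x)u_x^2+4ax^3Uu_x\big].
\]
Also $S=\pi+32\pi\epsilon a\int Uu_x$ exactly. Hence, to the same accuracy,
\[
S-4\pi M^2=8\pi\epsilon\int\big[4a(1-x^3)Uu_x-(1-x)u_x^2\big].
\]
Integration by parts gives $\int(1-x^3)Uu_x=\int x^2(6u^2-4u^3)$. The scalar equation gives $\int(1-x)u_x^2=24a\int x^2(u^2-u^3)+O(\epsilon\|u\|^4)$. Together these yield (\ref{entropy}).

\medskip
Since $\alpha\eta/M^2=4a+O(s^2)$, the favoured half $s>0$ lies {\it below} the bifurcation mass. The half $s<0$ has the entropy ordering reported in \cite{HRT}. The two halves differ because $f$ has a cubic term about the ground state, as in a Landau expansion without reflection symmetry (compare \cite{Landau}).

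\subsection{The scalar-vector model}

\subsubsection{An exact solution}

\noindent{\bf Result 2.} {\it The BHs of the form (\ref{ansatz}) with constant $\phi$ and $V,W\to0$ at infinity are given, up to signs, by
\begin{equation}\label{exact}
H=N=1-\frac{2M}r+\frac{Q^2}{r^2},\qquad \phi^2=\eta^2+\frac{3Q^2}{r_c^2},\qquad A=\frac Qr\Big(dt+\frac{\sqrt h}{N}\,dr\Big),
\end{equation}
with $|Q|\le M$ and
\begin{equation}\label{h}
r_c=\frac{3M+\sqrt{9M^2-6Q^2}}2\ ,\qquad h=\frac{3(2Mr-Q^2)(r+r_c-2M)}{2r_c^2\,(r+r_c-3M)}\ .
\end{equation}
They solve the full model for all $\alpha$ and $\eta$. They are regular on and outside the future horizon, also in the extremal case $|Q|=M$.}

\medskip
For constant $\phi$, the first term of (\ref{Lsimple}) is topological, and the second does not contribute to the metric or vector equations. These are therefore the Einstein-Maxwell equations. The metric is Reissner-Nordstr\"om, $V=Q/r$, and $W$ is so far arbitrary. The scalar equation from (\ref{Lred}) is
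\[
N'\Big[(1-N)\Big(\eta^2-\phi^2+\frac{Q^2}{r^2N}\Big)-(1-3N)NW^2\Big]={\rm const}.
\]
The constant vanishes because $W\to0$ at infinity. Since $N'>0$ outside the horizon, the bracket vanishes there. At the radius $r_c$ where $N=1/3$, this fixes $\phi^2$ as in (\ref{exact}). Solving for $W$ gives $W^2=Q^2h/(rN)^2$, with
\begin{equation}\label{h2}
h=\frac{(1-N)(1-3Nr^2/r_c^2)}{1-3N}\ .
\end{equation}
Now
\[
r^2(1-3N)=-2(r-r_c)(r+r_c-3M),\qquad r_c^2-3r^2N=-3(r-r_c)(r+r_c-2M).
\]
The zeros at $r_c$ cancel, and (\ref{h}) follows. Since $r_c>2M$, $h$ is positive and analytic for $r\geq r_H\ge M$.

In ingoing coordinates, $dv=dt+dr/N$, one has $A=(Q/r)[dv+N^{-1}(\sqrt h-1)dr]$. By (\ref{h2}),
\[
\frac{h-1}N=\frac{2-3(1-N)r^2/r_c^2}{1-3N}\ .
\]
This is analytic at the horizon, whether or not it is degenerate, so $A$ is regular there. At infinity $W=O(r^{-1/2})$.

\medskip
These BHs have $\phi_\infty\neq\pm\eta$ for $Q\neq0$, and reduce to the ground state as $Q\to0$. They confirm the suggestion in \cite{HRT} that the vector field may allow extremal BHs. Radial components that are regular only on the future horizon are familiar from the stealth solutions of other theories \cite{stealth}.

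\subsubsection{Vectorized BHs}

We now turn to the solutions conjectured in \cite{HRT}. They have $W=0$ and a non-constant scalar, and their geometry is not Reissner-Nordstr\"om.

\medskip\noindent{\bf Result 3.} {\it Call a BH vectorized if $A=V(r)dt$, with $V=0$ at the horizon and at infinity and $V>0$ in between.

(a) There are numbers $a_1>a_V>a_0$ such that, for every $a\in(a_V,a_1)$ and sufficiently small $\eta$, the model (\ref{action}) has a vectorized BH with $\phi_\infty=\eta$. It lies on a branch which bifurcates from the scalarized BHs of Result 1(b).

(b) For every sufficiently large $a$, and $\eta$ sufficiently small depending on $a$, the model has vectorized BHs with $-\eta<\phi_\infty<\eta$.}

\medskip
The proof first locates a vector cloud and then continues it nonlinearly.

\medskip\noindent{\it The vector cloud.}
Let $u$ be the positive solution of (\ref{disc}). For $V\in H^1_0(0,1)$ define
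\[
q(V)=\int V_x^2-16a\int\frac{x^3u_xV^2}{1-x}\ ,\qquad 1-\kappa(a,b)=\min_{V\ne0}\frac{q(V)}{\int V_x^2}\ .
\]
The inequality $V^2\le(1-x)\int V_x^2$ shows that $\kappa$ is continuous in $(a,b)$, and that $\kappa\le16a[u(1)-b]$. Hence $\kappa\to0$ as $b\to1$ at fixed $a$. Also $\kappa(a,0)\to0$ as $a\downarrow a_0$, since by uniqueness $u$ is then the small solution of Result 1(a) with $\epsilon=0$.

We claim that $\kappa(a,0)>1$ for all large $a$. Take $b=0$ and the trial function $V=(1-x)u$. Integration by parts and (\ref{probe}) give
\[
\int V_x^2=\int(1-x)^2u_x^2\le\int(1-x)u_x^2=24a\int x^2u^2(1-u)\ ,
\]
\[
\int\frac{x^3u_xV^2}{1-x}=\frac13\int x^3(1-x)(u^3-1)_x=\frac13\int x^2(3-4x)(1-u^3)\ .
\]
Therefore
\begin{equation}\label{qb}
q(V)\le8a\int x^2(1-u)\Big[3u^2-\frac23(3-4x)(1+u+u^2)\Big].
\end{equation}
Let $p(x)=(1-x)u_x=24a\int_x^1y^2u(1-u)\,dy$. This function decreases, so $1>u(x)\ge xp(x)$. For any fixed $0<\delta<1$ it follows that
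\[
\frac2\delta\ge p(\delta/2)\ge3a\delta^3\,u(\delta/2)\,[1-u(\delta)]\ .
\]
Since $u(\delta/2)$ increases with $a$, we get $u(\delta)\to1$ as $a\to\infty$. Moreover $u(\delta)\le p(0)\,\delta/(1-\delta)$ and $\delta$ is arbitrary, so $p(0)\to\infty$.

For $x\le1/4$, the bracket in (\ref{qb}) is at most $3u^2-4u\le-u$, because $1+u+u^2\ge3u$. For $x\ge1/4$ it is at most $5$, which is at most $10u$ once $u(1/4)\ge1/2$. Thus
\[
q(V)\le\frac13\big[11p(1/4)-p(0)\big]\le\frac13\big[44-p(0)\big]<0
\]
for large $a$, as claimed.

We now follow one of two paths in the parameters, labelled by $\lambda$. For (a), take $b=0$ and $\lambda=a$. For (b), fix a large $a$ and take $\lambda=-b$. On either path $\kappa<1$ at the beginning and $\kappa>1$ near the end. So $\lambda_*=\sup\{\lambda:\kappa<1\}$ is an interior point, with $\kappa(\lambda_*)=1$. On the first path we set $a_V=\lambda_*$.

At $\lambda_*$ the minimizer $V_0$ is unique up to scale, is positive on $(0,1)$, and solves the second equation of (\ref{probe}). The point $x=1$ is a regular singular point with exponents $0$ and $1$. Hence $V_0$ is analytic on $[0,1]$, with simple zeros at both ends, and $V_{0,x}\in\B$ for a thin enough $\Omega$.

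\medskip\noindent{\it The nonlinear continuation.}
We use a Lyapunov-Schmidt reduction near $(\epsilon,\lambda,V)=(0,\lambda_*,0)$. By (\ref{ell}), equation (\ref{sc}) determines $u$ analytically in terms of $(\epsilon,\lambda,V)$, and $u$ is even in $V$. Write $V=sV_0+V_\perp$, with $\int V_{\perp,x}V_{0,x}=0$.

Near $\lambda_*$ the form $q$ is positive definite on this orthogonal complement. So the part of (\ref{vec}) orthogonal to $V_{0,x}$ determines $V_\perp(\epsilon,\lambda,s)$, which is analytic and odd in $s$. For $s\neq0$ a single equation remains,
\[
\Gamma(\epsilon,\lambda,s^2)\equiv\frac1s\int{\cal V}\,V_{0,x}=\frac1s\int\Big[\tau V_xV_{0,x}-16a\frac{u_xYVV_0}{H}\Big]=0\ ,
\]
where $\Gamma$ is analytic in its three arguments. We need two properties of $\Gamma$.

First, $\Gamma(0,\lambda,0)$ changes sign at $\lambda_*$. At linear order in $s$, the equation for $V_\perp$ says that $V/s$ minimizes $q$ on the affine space $V_0+\{V_\perp\}$, and $\Gamma(0,\lambda,0)$ is this minimum. It therefore has the sign of $1-\kappa(\lambda)$. By the definition of $\lambda_*$, it is non-positive to the right of $\lambda_*$ and positive at points accumulating from the left. Being analytic, it has an isolated zero at $\lambda_*$, and is positive just to the left and negative just to the right.

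Second, $\partial\Gamma/\partial(s^2)>0$ at $(0,\lambda_*,0)$. At $\epsilon=0$ and $\lambda=\lambda_*$ we have $V=sV_0+O(s^3)$ and $u=u_*+s^2u_2+O(s^4)$. With $w=x^3V_0^2/(1-x)$, equation (\ref{probe}) gives
\[
(1-x)u_{2,x}+2aw=24a\int_x^1y^2(1-2u_*)u_2\,dy\ .
\]
In particular $u_2\ne0$. Multiplying by $u_{2,x}$ and integrating gives $\ell(u_2)=-2a\int wu_{2,x}$. The $O(s^3)$ part of $V$ does not contribute to $\Gamma$ at order $s^2$, because $V_0$ is a zero mode of $q$. Hence
\[
\frac{\partial\Gamma}{\partial(s^2)}=-16a\int wu_{2,x}=8\,\ell(u_2)>0\ .
\]

The implicit function theorem now solves $\Gamma=0$ as $s^2=\Sigma(\epsilon,\lambda)$, with $\Sigma$ analytic. The function $\Sigma(0,\lambda)$ is positive just to the right of $\lambda_*$ and negative just to the left. At any such $\lambda$ these signs persist for small $\epsilon>0$.

Where $\Sigma>0$, the choice $s=\sqrt\Sigma$ solves all of (\ref{met})--(\ref{vec}). Since $V/s$ is close to $V_0$, we have $V>0$ on $(0,1)$. As $\lambda$ decreases, $\Sigma$ reaches zero, and there the branch joins the solutions with $V=0$. This proves (a) and (b).

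\subsection{Vector perturbations}

Setting $A=0$ is a consistent truncation. It is not, however, a stable one.

\medskip\noindent{\bf Result 4.} {\it Consider a static, spherically symmetric, asymptotically flat solution with $\alpha\neq0$, $A=0$ and $M\ne0$. Suppose that it has an expansion in $1/r$, with $\phi=\phi_\infty+Cr^{-j}+\dots$, $C\neq0$ and $j\geq1$. Then at all sufficiently large $r$ there is a high frequency vector mode, propagating in the angular directions, with
\begin{equation}\label{speed}
\frac{\omega^2}{k_\theta^2}=-\frac{j+3}{2(j+2)}+O(1/r)<0\ .
\end{equation}
For a nonzero scalar charge ($j=1$) the limiting value is $-2/3$.}

\medskip
Since the action is even in $A$, the vector perturbation decouples and obeys (\ref{veq}). As in \cite{SCRS}, we expose the longitudinal mode by writing $A=d\chi+\hat A$, with $\nabla\cdot\hat A=0$. We consider (\ref{veq}) together with its divergence. Third derivatives of $\chi$ drop out, because $P$ is antisymmetric in its last two indices. The terms with two derivatives of $(\hat A,\chi)$ are
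\[
\nabla^2\hat A^\nu+16\alpha P^{\rho\sigma\nu\delta}\nabla_\rho\phi\,\nabla_\sigma\nabla_\delta\chi\ ,\qquad
P^{\rho\sigma\nu\delta}\big(\nabla_\nu\nabla_\rho\phi\,\nabla_\sigma\nabla_\delta\chi+\nabla_\rho\phi\,\nabla_\nu\nabla_\sigma\hat A_\delta\big).
\]
For a wave covector $k$, define
\[
n^\nu=P^{\rho\sigma\nu\delta}\nabla_\rho\phi\,k_\sigma k_\delta\ ,\qquad Z=P^{\rho\sigma\nu\delta}\nabla_\nu\nabla_\rho\phi\,k_\sigma k_\delta\ .
\]
The characteristic equations are $k^2\hat A+16\alpha n\chi=0$ and $Z\chi-n\cdot\hat A=0$. Their determinant is $(k^2)^3$ times
\begin{equation}\label{char}
k^2Z+16\alpha\,n\cdot n\ .
\end{equation}
A root of (\ref{char}) with $k^2\ne0$ has $\chi\ne0$. It satisfies $k\cdot\hat A=0$, since $k\cdot n=0$, and it has $k\cdot A\neq0$. It is thus a mode of $A$ itself, and not an artefact of the splitting.

Take $k$ in the $(t,\theta)$ plane of the orthonormal frame, with frequency $\omega$ and wavenumber $k_\theta$. Write $\phi^i_i$ for the diagonal components of the Hessian of $\phi$. Then $Z=-Z_t\omega^2+Z_\theta k_\theta^2$, where
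\[
Z_t=K_{\theta\varphi}\phi^r_r+2K_{r\theta}\phi^\theta_\theta\ ,\qquad Z_\theta=K_{r\theta}\phi^t_t+K_{t\theta}\phi^r_r+K_{tr}\phi^\theta_\theta\ ,
\]
and
\[
n\cdot n=N\phi'^2\big(K_{\theta\varphi}\omega^2-K_{t\theta}k_\theta^2\big)^2 .
\]
At large $r$, (\ref{K}) gives $K_{tr}\simeq K_{\theta\varphi}\simeq2M/r^3$ and $K_{t\theta}\simeq K_{r\theta}\simeq-M/r^3$. Also $\phi^r_r\simeq j(j+1)Cr^{-j-2}$ and $\phi^\theta_\theta\simeq-jCr^{-j-2}$, while $\phi^t_t=O(r^{-j-3})$. Hence
\[
Z_t\simeq2j(j+2)\frac{MC}{r^{j+5}}\ ,\qquad Z_\theta\simeq-j(j+3)\frac{MC}{r^{j+5}}\ ,
\]
whereas the coefficients of $n\cdot n$ are $O(r^{-2j-8})$. With $z=\omega^2/k_\theta^2$, (\ref{char}) is proportional to a real quadratic polynomial,
\[
(1-z)\big[2(j+2)z+j+3\big]+O(1/r)\ .
\]
Its negative root is simple, so it remains real and negative at large finite $r$. This gives (\ref{speed}).

\medskip
The growth rate is proportional to $k_\theta$, and is therefore unbounded. The result applies to the BHs of Result 1, and to the generic and scalarized BHs of \cite{HRT}. The instability has no threshold in $\alpha$, and is present whether or not the BH supports a vector cloud.

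\section{Further remarks}

The HCSG model contains more BHs than its first study indicated. Its cubic coupling yields entropically preferred scalarized BHs, with no further terms added to $f$. The vector field supports an exact family of BHs and, for small $\eta$, a second bifurcation from the scalarized branch. Existence was established with full backreaction and without numerical input.

The vector field also imposes a condition on the topological embedding. By Result 4, the action (\ref{action}) cannot describe stable, static, spherical scalarized BHs with $A=0$. One must either remove $A$ from the theory, which leaves the EGBs model of Section 3.2, or modify its longitudinal dynamics.

Several questions remain open. Result 3 is local in the amplitude of $V$ and gives no explicit bound on $\eta$. In particular, we have not decided whether solutions with $V(r_H)=V(\infty)=0$ reach $\eta=1$; at that value our only BHs with a vector field are those of Result 2. Result 1 is a thermodynamic statement, and the dynamical stability of the favoured branch in the truncated model has not been addressed. Nor have we studied perturbations of the solutions with $A\ne0$, although the results of \cite{nogo} suggest that they are unstable as well.

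\end{document}
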